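\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\trans}[1]{\xrightarrow{\,#1\,}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\inter}{\mathbin{|\!|\!|}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}

\title{Open Terms in Probabilistic and Stochastic GSOS:\\
Completeness and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equation between open terms of a process calculus is valid if all its
instances are bisimilar. For nondeterministic systems, the symbolic
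bisimulations of de Simone and his successors are sound for validity but
incomplete. Bonchi, van Bussel, Lee and Rot found a complete one for streams,
where there is no branching. We show that completeness survives probabilistic
branching. For every GSOS specification of Markov chains, probabilistic
transition systems or continuous-time stochastic systems, validity coincides
with bisimilarity on a probabilistic Mealy machine of open terms. We deduce
that validity is decidable when the terms have finite control and the rates in
the rules are rational functions. In particular, the equational theory of
recursion-free stochastic CCS with mass-action communication, restriction and
relabelling is decidable, and so is that of recursion-free CCS modulo resource
bisimilarity. Validity becomes undecidable if rules may branch on linear
equations between rates.
\end{abstract}

\begin{keyword}
bisimilarity \sep open terms \sep GSOS \sep Markov chains \sep decidability
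\end{keyword}
\end{frontmatter}

\section{Introduction}

A structural operational semantics gives a behaviour to closed terms, and
bisimilarity ($\sim$) compares these behaviours. The laws of a calculus,
however, contain variables. A law such as
$(X\parallel Y)\parallel Z=X\parallel(Y\parallel Z)$ is a statement about
\emph{open terms}, and it is read as follows:
\begin{equation}\label{eq:valid}
t=u \text{ is valid iff } t[\sigma]\sim u[\sigma]
\text{ for all assignments $\sigma$ of processes to variables.}
\end{equation}
Even when $t$ and $u$ are finite-state contexts, $\sigma$ ranges over
arbitrary processes. This raises two questions. Is validity itself a
bisimilarity, defined on the open terms without reference to their instances?
And can it be decided?

The first question goes back to de Simone~\cite{deSimone}. For labelled
transition systems, his method and its refinements~\cite{Rensink,BBB,ACI} prove
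only some of the valid equations. Bonchi, van Bussel, Lee and Rot~\cite{BBLR}
answered it positively for stream GSOS, by turning open terms into the states
of a Mealy machine. They suggested that nondeterminism is the source of the
incompleteness elsewhere, and they left other kinds of systems, as well as
algorithms, for future work.

\medskip

In this paper we answer both questions for systems whose branching is
quantitative. These include labelled Markov chains, the probabilistic
transition systems of Larsen and Skou~\cite{LS}, and the rated systems of
stochastic process algebra~\cite{Hillston}. We use one rule format, which
specialises to that of Bartels~\cite{Bartels} and to that of Klin and
Sassone~\cite{KS}. Rules may copy their arguments, have negative premises and
depend on total rates. There are two main results.
\begin{itemize}
\item \emph{Completeness} (Theorem~\ref{th:complete}). For every such
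specification, validity is bisimilarity on a probabilistic Mealy machine of
open terms.
\item \emph{Decidability} (Theorem~\ref{th:decide}). If the numbers in the
rules are rational functions, then validity is decidable for terms with finite
control. The terms may contain any number of variables, each any number of
times, and the equation may have symbolic rates.
\end{itemize}

\begin{figure}[t]
\[
\begin{array}{lc}
(a)&
\dfrac{}{(a,r).x\trans{a,r}x}\qquad
\dfrac{x\trans{a,r}x'}{x+y\trans{a,r}x'}\qquad
\dfrac{x\trans{a,r}x'}{x\parallel y\trans{a,r}x'\parallel y}\\[4ex]
&
\dfrac{x\trans{a,r}x'\quad y\trans{\bar a,s}y'}
      {x\parallel y\trans{\tau,rs}x'\parallel y'}\qquad
\dfrac{x\trans{a,r}x'\quad a,\bar a\notin L}
      {x\backslash L\trans{a,r}x'\backslash L}\qquad
\dfrac{x\trans{a,r}x'}{x\{\ell\}\trans{\ell(a),r}x'\{\ell\}}\\[4ex]
\hline\\[-1ex]
(b)&
x\parallel y\ \trans{a}\
\dfrac{o_x(a)}{o_x(a)+o_y(a)}\,\delta(x^{a,1}\parallel y)+
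\dfrac{o_y(a)}{o_x(a)+o_y(a)}\,\delta(x\parallel y^{a,1})
\end{array}
\]
\caption{(a) Stochastic CCS with mass-action communication. There is also a
constant $0$ without transitions. Symmetric rules are omitted, and the rates of
different derivations add up. (b) The rule for $\parallel$ and an action
$a\neq\tau$ in our format. Here $o_x(a)$ is the total $a$-rate of $x$, and
$x^{a,1}$ is a random $a$-successor of $x$.}\label{fig:ccs}
\end{figure}

Our running example is the calculus in Figure~\ref{fig:ccs}(a). We first read
each rule as a way of drawing a successor at random
(Section~\ref{sec:prelim}), as in Figure~\ref{fig:ccs}(b). We then run this
procedure on open terms, and use a fresh variable whenever a successor of a
variable is needed (Section~\ref{sec:mealy}). The input of the resulting
machine specifies the outputs of the fresh variables, which in the example are
their total rates.

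There are two reasons to doubt that such a machine is complete. It forgets that
a fresh variable stands for a successor of an old one. It also matches
successors once for all instances, whereas \eqref{eq:valid} allows a different
matching for each instance. In Section~\ref{sec:complete} we show that nothing
is lost in either way. Processes can be mixed in arbitrary proportions, and
bisimilarity up to a given depth is an algebraic condition on those
proportions. Section~\ref{sec:upto} derives up-to techniques, and
Section~\ref{sec:decide} gives the decision procedure and an undecidability
result that limits it.

Our results do not cover ordinary nondeterministic bisimilarity. They do cover
its counting variant, resource bisimilarity~\cite{CDL}.

\section{Preliminaries}\label{sec:prelim}

We write $\D S$ for the set of finitely supported probability distributions on
$S$, and $\delta(s)$ for the point mass at $s$. For an equivalence $R$ on $S$,
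we write $\mu\equiv_R\nu$ if $\mu$ and $\nu$ give the same mass to every
$R$-class. Let $W$ be any finite set containing both supports. Then
\begin{equation}\label{eq:partition}
\mu\equiv_R\nu\quad\text{iff}\quad
\parbox{0.62\textwidth}{$W$ has a partition into blocks $B$ of pairwise
$R$-related elements, with $\mu(B)=\nu(B)$ for each block.}
\end{equation}

Fix a set $O$ of \emph{outputs} and, for each $o\in O$, a finite set $A_o$ of
\emph{enabled actions}.

\begin{definition}
A \emph{Markov system} is a set $S$ of states in which every $s\in S$ has an
output $o(s)\in O$ and, for each $a\in A_{o(s)}$, a distribution
$d_a(s)\in\D S$.
\end{definition}

These are the coalgebras of the functor $FS=\coprod_{o\in O}(\D S)^{A_o}$.

\begin{definition}
An equivalence $R$ on a Markov system is a \emph{bisimulation} if $s\,R\,s'$
implies $o(s)=o(s')$ and $d_a(s)\equiv_R d_a(s')$ for all enabled $a$.
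\emph{Bisimilarity} $\sim$ is the greatest bisimulation.
\end{definition}

Let $\sim_0$ relate all states, and let $s\sim_{n+1}s'$ if $o(s)=o(s')$ and
$d_a(s)\equiv_{\sim_n}d_a(s')$ for all enabled $a$. This sequence decreases, so
it stabilises on every finite set. Since supports are finite, it follows that
${\sim}=\bigcap_n{\sim_n}$.

Adding states to a system does not change these relations on the old states. We
will therefore take disjoint unions freely. When we need a state with a given
output, we add one whose transitions are self-loops.

\begin{example}\label{ex:systems}
Let $A$ be a finite set of actions.
\begin{enumerate}
\item If every $A_o$ is a singleton, we obtain \emph{labelled Markov chains}.
\item If $O$ is the powerset of $A$ and $A_o=o$, we obtain
\emph{probabilistic transition systems}~\cite{LS}.
\item If $O=\mathbb{R}_{\geq0}^A$ and $A_o=\{a\mid o(a)>0\}$, we obtain
\emph{rated systems}. The output lists the total rate of each action, and the
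rate of $s\trans{a}s'$ is $o(s)(a)\cdot d_a(s)(s')$. Here $\sim$ is Markovian
bisimilarity~\cite{Hillston,KS}. When the rates are natural numbers, read as
multiplicities of transitions, it is resource bisimilarity~\cite{CDL}.
\end{enumerate}
\end{example}

\subsection{System Specifications}

Fix a signature of operations with finite arities, and let $TS$ be the set of
terms with leaves in $S$.

\begin{definition}
A \emph{Markov GSOS specification} gives one \emph{rule} for each $m$-ary
operation $f$ and each tuple $(o_1,\dots,o_m)\in O^m$. The rule consists of an
output $o$ and, for each $a\in A_o$, a finitely supported distribution $\rho_a$
on terms, called \emph{targets}. Targets are built over variables
$x_1,\dots,x_m$ and \emph{samples} $x_i^{b,j}$, where $b\in A_{o_i}$ and
$j\geq1$.
\end{definition}

A specification extends every Markov system $S$ to a Markov system $TS$. Leaves
behave as in $S$. For $v=f(v_1,\dots,v_m)$, take the rule for $f$ and
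$(o(v_1),\dots,o(v_m))$. Its output is $o(v)$, and $d_a(v)$ is the law of the
following random term. Draw a target from $\rho_a$ and replace each $x_i$ by
$v_i$. For each sample $x_i^{b,j}$ in the target, draw a term from $d_b(v_i)$,
independently, and put it in place of all occurrences of that sample.

Up to presentation, this is the format of~\cite{Bartels} for probabilistic
transition systems, and that of~\cite{KS} for rated systems. It is an instance
of abstract GSOS~\cite{TP}. The map $TTS\to TS$ that flattens a term of terms
preserves outputs and transition distributions, by structural induction. We
therefore identify a term over $TS$ with its flattening.

\begin{example}\label{ex:ccs}
In Figure~\ref{fig:ccs}, the output of $x\parallel y$ is
$o(a)=o_x(a)+o_y(a)$ for $a\neq\tau$, and
\[
o(\tau)=o_x(\tau)+o_y(\tau)+\textstyle\sum_{a\neq\tau}o_x(a)\,o_y(\bar a).
\]
For $a\neq\tau$, the distribution $\rho_a$ is the one in
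Figure~\ref{fig:ccs}(b), with summands of weight zero left out. The
distribution $\rho_\tau$ is similar. It also has the targets
$x^{a,1}\parallel y^{\bar a,1}$, with probability
$o_x(a)o_y(\bar a)/o(\tau)$.
\end{example}

\section{Mealy Machines over Open Terms}\label{sec:mealy}

From now on, fix a specification. In \eqref{eq:valid}, the map $\sigma$ ranges
over all assignments into all Markov systems. Section~\ref{sec:closed} compares
this with substituting closed terms.

An argument that does not move keeps its output, so the machine has to remember
outputs of variables. We use a set $\V$ of \emph{typed variables}. Each
$X\in\V$ has a type $o(X)\in O$, and there are infinitely many variables of
each type. An \emph{instance} is a map $\sigma$ from $\V$ to a Markov system
with $o(\sigma X)=o(X)$ for all $X$. We will specify instances only on the
variables that matter.

\begin{definition}
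For $t,u\in T\V$, let $t\approx_n u$ if $t[\sigma]\sim_n u[\sigma]$ for all
instances $\sigma$. Let ${\approx}=\bigcap_n{\approx_n}$.
\end{definition}

An equation between ordinary open terms is valid exactly when $t\approx u$ for
every choice of types for its variables. It is thus enough to study $\approx$.

The rules assign an output $o(t)$ to every $t\in T\V$. For $a\in A_{o(t)}$ we
define the \emph{formal derivative} $\partial_a t$. It is a finitely supported
distribution on terms over the variables $X$ of $t$ and their samples
$X^{b,j}$, where $b\in A_{o(X)}$ and $j\geq1$.
\begin{itemize}
\item $\partial_aX=\delta(X^{a,1})$.
\item To draw from $\partial_af(t_1,\dots,t_m)$, draw a target from $\rho_a$
and replace each $x_i$ by $t_i$. Replace each sample $x_i^{b,j}$ by an
independent draw from $\partial_bt_i$. Before substituting, shift the indices
of the samples in these draws, in some fixed way, so that no two draws share a
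sample.
\end{itemize}
We write $t'[\sigma,\eta]$ for the result of applying $\sigma$ to the variables
of $t'$ and $\eta$ to its samples. Substitution acts on distributions by taking
images.

\begin{lemma}\label{lm:sample}
Let $\sigma$ be an instance. Then $o(t[\sigma])=o(t)$, and $d_a(t[\sigma])$ is
the law of $t'[\sigma,\eta]$, where $t'$ is drawn from $\partial_at$ and each
$\eta(X^{b,j})$ is drawn from $d_b(\sigma X)$, all independently.
\end{lemma}
\begin{proof}
We use induction on $t$. The case of a variable is immediate. For
$f(t_1,\dots,t_m)$, the same rule applies to $t$ and to $t[\sigma]$. The draws
from the distributions $\partial_bt_i$ have disjoint sets of samples, so they
remain independent after $\eta$ is applied. By the induction hypothesis they
then have the laws $d_b(t_i[\sigma])$, as the definition of $TS$ requires.
\end{proof}

\begin{lemma}\label{lm:cong}
Let $t$ be a term over untyped variables, and let $\sigma,\sigma'$ be
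assignments with $\sigma X\sim_n\sigma'X$ for all $X$. Then
$t[\sigma]\sim_nt[\sigma']$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that
$\sigma X\sim_{n+1}\sigma'X$ for all $X$, and give $X$ the common output as its
type. The distributions $d_b(\sigma X)$ and $d_b(\sigma'X)$ agree on
$\sim_n$-classes. So they are the marginals of a joint distribution
concentrated on $\sim_n$. Draw $(\eta(X^{b,j}),\eta'(X^{b,j}))$ from this joint
distribution, independently for each sample. The induction hypothesis gives
$t'[\sigma,\eta]\sim_nt'[\sigma',\eta']$ for every $t'$. Now apply
Lemma~\ref{lm:sample}.
\end{proof}

We can now define the machine. Given $t,u\in T\V$, let $k\geq1$ be the least
bound on the indices $j$ in their formal derivatives, and put
\[
\mathcal Y=\{X^{b,j}\mid X\text{ occurs in $t$ or $u$},\ b\in A_{o(X)},\
1\leq j\leq k\}.
\]
Let $G$ be the group of permutations of $\mathcal Y$ that change only the index
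$j$. It is a product of symmetric groups, one for each pair $(X,b)$.

An \emph{input} for $(t,u)$ is an injective map $\iota$ from $\mathcal Y$ to
typed variables that occur in neither term. The types of these variables are
arbitrary. On input $\iota$ and action $a$, the term $t$ moves to
\begin{equation}\label{eq:mealy}
d_a^\iota(t)=\frac1{|G|}\sum_{g\in G}(\partial_at)[\iota\circ g]
\ \in\ \D(T\V),
\end{equation}
and likewise for $u$. Here the substitution acts on samples only.

The average over $G$ is needed because the numbering of samples has no meaning.
Two rules with targets $f(x^{b,1},x^{b,2})$ and $f(x^{b,2},x^{b,1})$ describe
the same behaviour, whether or not $f$ is commutative.

\begin{definition}
An equivalence $R$ on $T\V$ is an \emph{open bisimulation} if $t\,R\,u$ implies
$o(t)=o(u)$ and $d_a^\iota(t)\equiv_Rd_a^\iota(u)$, for all enabled $a$ and all
inputs $\iota$ for $(t,u)$.
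\end{definition}

\begin{example}\label{ex:assoc}
In stochastic CCS, let $R$ be the least equivalence that relates
$(X\parallel Y)\parallel Z$ to $X\parallel(Y\parallel Z)$ for all distinct
typed variables $X,Y,Z$. The two outputs agree by Example~\ref{ex:ccs}. A
transition replaces one variable, or two communicating ones, by fresh
variables. Each replacement has the same probability on both sides and leads to
a pair in $R$. So $R$ is an open bisimulation.
\end{example}

\section{Completeness of Open Bisimulations}\label{sec:complete}

We prove that $\approx$ is the greatest open bisimulation. The tool is a family
of Markov systems that depends on real parameters.

Let $P$ be a finite product of standard simplices. Call a subset of $P$
\emph{closed} if it is the set of common zeros in $P$ of some real polynomials.
Finite unions and arbitrary intersections of closed sets are closed. Since $P$
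is convex, a polynomial that vanishes on a nonempty relatively open subset of
$P$ vanishes on $P$. Hence a finite union of proper closed subsets has a dense
complement.

A \emph{mixture} over a Markov system $S$ is a family of systems
$S_p=S\uplus Z$, indexed by $p\in P$. The states of $S$ keep their behaviour.
Each $z\in Z$ has a fixed output, and each $d_b(z)$ has the form
$\sum_jp_j\mu_j$. Here the $\mu_j\in\D S$ are fixed, and the $p_j$ are the
coordinates of $p$ in one of the simplices. The set $TS_p$ of terms does not
depend on $p$, but its transitions do.

\begin{lemma}\label{lm:closed}
For all terms $v,w$ over a mixture and all $n$, the set of $p$ such that
$v\sim_nw$ in $TS_p$ is closed.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:sample}, the output of a term does not depend on $p$. Its
transition distributions are supported in a finite set that does not depend on
$p$, and their values are polynomials in $p$.

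We use induction on $n$. For $n=0$ the set is $P$. For $n+1$ it is empty if the
outputs differ. Otherwise apply \eqref{eq:partition} to each enabled action. A
given partition requires finitely many relations $v'\sim_nw'$ and finitely many
polynomial equations, so it defines a closed set. There are finitely many
partitions and actions.
\end{proof}

The first consequence is that one instance can separate many pairs at once.

\begin{lemma}[Generic instances]\label{lm:generic}
For every $n$ and every finite $U\subseteq T\V$, there is an instance $\sigma$
such that, for all $t,u\in U$, we have $t[\sigma]\sim_nu[\sigma]$ iff
$t\approx_nu$.
\end{lemma}
\begin{proof}
Let $(t_1,u_1),\dots,(t_m,u_m)$ be the pairs from $U$ that are not related by
$\approx_n$. If there are none, any instance will do. Otherwise choose
instances $\sigma_1,\dots,\sigma_m$ in a common system $S$ with
$t_i[\sigma_i]\not\sim_nu_i[\sigma_i]$.

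Form a mixture over $S$ with one simplex. For each variable $X$ occurring in
$U$, add a state $z_X$ with output $o(X)$ and
\[
d_b(z_X)=\textstyle\sum_{i=1}^mp_i\,d_b(\sigma_iX).
\]
The map $z\colon X\mapsto z_X$ is an instance for every $p$. At the vertex
$p_i=1$ we have $z_X\sim\sigma_iX$, so Lemma~\ref{lm:cong} gives
$t_i[z]\not\sim_nu_i[z]$ there. By Lemma~\ref{lm:closed}, the set of $p$ with
$t_i[z]\sim_nu_i[z]$ is therefore a proper closed subset. Take $\sigma=z$ in
$S_p$, for a point $p$ outside these $m$ subsets.
\end{proof}

The second consequence is that samples can be replaced by arbitrary states,
which need not be successors of anything.

\begin{lemma}[Independence]\label{lm:indep}
Suppose that $t\approx_{n+1}u$, and let $\mathcal Y$ and $G$ be as in
Section~\ref{sec:mealy}. Let $\sigma$ be an instance in $S$, and let
$\xi\colon\mathcal Y\to S$ be any map. Then, for every enabled $a$,
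\[
\frac1{|G|}\sum_{g\in G}(\partial_at)[\sigma,\xi\circ g]
\ \equiv_{\sim_n}\
\frac1{|G|}\sum_{g\in G}(\partial_au)[\sigma,\xi\circ g].
\]
\end{lemma}
\begin{proof}
We form a mixture over $S$. For each pair $c=(X,b)$, where $X$ occurs in $t$ or
$u$ and $b\in A_{o(X)}$, take a simplex with coordinates
$p_{c,0},\dots,p_{c,k}$. Add states $z_X$ with output $o(X)$ and
\begin{equation}\label{eq:mix}
d_b(z_X)=p_{c,0}\,d_b(\sigma X)+\sum_{j=1}^kp_{c,j}\,\delta(\xi(X^{b,j})).
\end{equation}
Let $H$ be the finite set of maps $\eta\colon\mathcal Y\to S$ such that each
$\eta(X^{b,j})$ lies in
$\supp d_b(\sigma X)\cup\{\xi(X^{b,1}),\dots,\xi(X^{b,k})\}$. Let $W$ be the
finite set of terms $t'[z,\eta]$, where $\eta\in H$ and $t'$ is in the support
of $\partial_at$ or $\partial_au$.

For $v,w\in W$, put $v\simeq w$ if $v\sim_nw$ holds in $TS_p$ for \emph{all}
$p$. By Lemma~\ref{lm:closed}, the relations $\simeq$ and $\sim_n$ coincide on
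$W$ for a dense set of $p$.

Fix a class $C$ of $\simeq$. The numbers
\[
\varphi(\eta)=(\partial_at)[z,\eta](C)-(\partial_au)[z,\eta](C)
\qquad(\eta\in H)
\]
do not depend on $p$. By Lemma~\ref{lm:sample}, the difference
$d_a(t[z])(C)-d_a(u[z])(C)$ equals
\[
\Phi(p)=\sum_{\eta\in H}\varphi(\eta)
\prod_{X^{b,j}\in\mathcal Y}d_b(z_X)\bigl(\eta(X^{b,j})\bigr).
\]
We have $t[z]\sim_{n+1}u[z]$ for every $p$. So $\Phi$ vanishes on the dense set
above, and hence on all of $P$. By \eqref{eq:mix}, $\Phi$ is a polynomial that
is homogeneous of degree $k$ in each group of variables
$p_{c,0},\dots,p_{c,k}$. It therefore vanishes at all points with positive
coordinates, so it is the zero polynomial.

Consider its coefficient of $\prod_c\prod_{j=1}^kp_{c,j}$. To obtain this
monomial, the $k$ factors that belong to $c$ must select each of the last $k$
summands of \eqref{eq:mix} exactly once. These selections correspond to the
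elements of $G$, and $g\in G$ contributes $\varphi(\xi\circ g)$. Hence
$\sum_{g\in G}\varphi(\xi\circ g)=0$.

This holds for every class $C$. So the two averages in the statement, with $z$
in place of $\sigma$, agree modulo $\simeq$. In particular they agree modulo
$\sim_n$ at the point where $p_{c,0}=1$ for all $c$. At that point
$z_X\sim\sigma X$, and Lemma~\ref{lm:cong} lets us replace $z$ by $\sigma$.
\end{proof}

Together, the two lemmas express each approximant of $\approx$ in terms of the
previous one. Both main theorems follow from this.

\begin{proposition}\label{prop:step}
We have $t\approx_{n+1}u$ iff $o(t)=o(u)$ and
$d_a^\iota(t)\equiv_{\approx_n}d_a^\iota(u)$ for all enabled $a$ and all inputs
$\iota$ for $(t,u)$.
\end{proposition}
\begin{proof}
Suppose that $t\approx_{n+1}u$. The outputs agree by Lemma~\ref{lm:sample}. Fix
$a$ and $\iota$. Let $U$ be the union of the supports of $d_a^\iota(t)$ and
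$d_a^\iota(u)$, and let $\sigma$ be given by Lemma~\ref{lm:generic} for $U$ and
$n$. Lemma~\ref{lm:indep}, with $\xi=\sigma\circ\iota$, says that
\[
d_a^\iota(t)[\sigma]\equiv_{\sim_n}d_a^\iota(u)[\sigma].
\]
Two terms of $U$ have $\sim_n$-related images exactly when they are
$\approx_n$-related. Hence $d_a^\iota(t)\equiv_{\approx_n}d_a^\iota(u)$.

For the converse, let $\sigma$ be an instance in $S$, and fix $a$. Given
$\eta\colon\mathcal Y\to S$, choose an input $\iota$ with
$o(\iota y)=o(\eta y)$ for all $y\in\mathcal Y$. The variables $\iota y$ are
fresh and distinct, so we may redefine $\sigma$ on them to make
$\sigma\circ\iota=\eta$. Applying this instance to the hypothesis gives
\[
\frac1{|G|}\sum_{g\in G}(\partial_at)[\sigma,\eta\circ g]
\ \equiv_{\sim_n}\
\frac1{|G|}\sum_{g\in G}(\partial_au)[\sigma,\eta\circ g].
\]
Now average over $\eta$, drawn as in Lemma~\ref{lm:sample}. Each $\eta\circ g$
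has the same law as $\eta$, so we obtain
$d_a(t[\sigma])\equiv_{\sim_n}d_a(u[\sigma])$. The outputs agree too, and
therefore $t[\sigma]\sim_{n+1}u[\sigma]$.
\end{proof}

\begin{theorem}\label{th:complete}
For every Markov GSOS specification, $\approx$ is the greatest open
bisimulation.
\end{theorem}
\begin{proof}
Let $R$ be an open bisimulation. If $R\subseteq{\approx_n}$, then
Proposition~\ref{prop:step} gives $R\subseteq{\approx_{n+1}}$. By induction,
$R\subseteq{\approx}$.

Now let $t\approx u$, and fix $a$ and $\iota$. By
Proposition~\ref{prop:step}, the outputs agree and
$d_a^\iota(t)\equiv_{\approx_n}d_a^\iota(u)$ for all $n$. On the finite union
of the two supports, $\approx_n$ coincides with $\approx$ for large $n$. So
$\approx$ is an open bisimulation.
\end{proof}

\subsection{Open and Closed Semantics}\label{sec:closed}

Validity is often defined by substituting closed terms only. As for
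streams~\cite{BBLR}, this makes no difference when the language can express
finite behaviours.

\begin{proposition}\label{prop:closedterms}
Suppose that, for every $n$, every state of every Markov system is
$\sim_n$-related to some closed term. Then an equation is valid iff all its
closed substitution instances are bisimilar.
\end{proposition}
\begin{proof}
Closed terms form a Markov system, which gives one direction. For the other,
take an assignment $\sigma$ and a number $n$. Choose a closed substitution
$\sigma'$ with $\sigma'X\sim_n\sigma X$ for all $X$. By Lemma~\ref{lm:cong},
$t[\sigma]\sim_nt[\sigma']\sim u[\sigma']\sim_nu[\sigma]$.
\end{proof}

Stochastic CCS satisfies the hypothesis, because the unfolding of a state to
depth $n$ can be written with $0$, prefixes and $+$.

\section{Bisimulation up-to Substitutions}\label{sec:upto}

The technique of bisimulation up-to substitutions from~\cite{BBLR} carries over
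to our machine. For a relation $R$ on $T\V$, let $R^*$ be the least congruence
that contains $R$ and $\approx$ and is closed under all substitutions
$\theta\colon\V\to T\V$ with $o(\theta X)=o(X)$.

\begin{proposition}\label{prop:upto}
Suppose that $t\,R\,u$ implies $o(t)=o(u)$ and
$d_a^\iota(t)\equiv_{R^*}d_a^\iota(u)$ for all enabled $a$ and all inputs
$\iota$ for $(t,u)$. Then $R\subseteq{\approx}$.
\end{proposition}
\begin{proof}
Each $\approx_n$ is a congruence, by Lemma~\ref{lm:cong} applied in the systems
$TS$. It is also closed under the substitutions $\theta$, because
$X\mapsto(\theta X)[\sigma]$ is an instance whenever $\sigma$ is. So
$R\subseteq{\approx_n}$ implies $R^*\subseteq{\approx_n}$, and then
$R\subseteq{\approx_{n+1}}$ by Proposition~\ref{prop:step}.
\end{proof}

\begin{example}
Let $\inter$ be parallel composition without communication. It is associative
and commutative, by relations like the one in Example~\ref{ex:assoc}. Add a
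replication operator, such that $x\trans{a,r}x'$ gives
$!x\trans{a,r}x'\inter{!x}$. Let $R$ relate $!(X+Y)$ to $!X\inter{!Y}$, for all
distinct typed variables $X,Y$. Both terms have output $o(X)+o(Y)$. When $X$
moves, they reach
\[
X'\inter{!(X+Y)}\qquad\text{and}\qquad(X'\inter{!X})\inter{!Y}
\]
with the same probability, and these terms are related by $R^*$. The case where
$Y$ moves is similar. So $!(X+Y)={!X}\inter{!Y}$ is valid. One scheme of pairs
suffices, although the reachable terms grow without bound.
\end{example}

\section{Deciding Equivalence of Open Terms}\label{sec:decide}

Even if the reachable terms have bounded size, the machine is usually infinite,
because types and operations carry real numbers. We now show that it can still
be analysed when these numbers enter the rules through rational functions. A
\emph{positive rational function} is a quotient of polynomials that is defined
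and positive whenever all its arguments are positive.

\begin{definition}
A specification is \emph{rational} if it is presented as follows.
\begin{enumerate}
\item There are finitely many \emph{kinds} $\kappa$, and
$O=\coprod_\kappa\Rp^{m_\kappa}$. The set $A_o$ depends only on the kind of
$o$.
\item The operations come in finitely many \emph{families} $f_r$, each with a
fixed arity and with parameters $r\in\Rp^{m_f}$.
\item The family and the kinds of the arguments determine the kind of the
output. For each enabled action they also determine a finite list of targets,
up to the values of the parameters in these targets.
\item The coordinates of the output, the probabilities of the targets and the
parameters in the targets are positive rational functions, with rational
coefficients, of $r$ and of the coordinates of the arguments' outputs.
\end{enumerate}
\end{definition}

The dimensions $m_\kappa$ and $m_f$ may be zero. For rated systems, the kind of
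an output is its set of enabled actions and its coordinates are their total
rates. Negative premises are then allowed, as they depend only on kinds.

The \emph{shape} of a typed term, or of a pair of typed terms, is what remains
when all real numbers are erased, up to renaming of variables. It records the
families, the kinds of the variables, and which variables are equal. The erased
numbers form the \emph{data}: the parameters at each occurrence of an
operation, and the coordinates of the type of each variable. By induction on
terms, conditions (3) and (4) extend from rules to $o(t)$ and $\partial_at$,
with the shape of $t$ in place of the family and the kinds. In particular, the
shape of a term determines the shapes of its successors in the machine.

\begin{definition}
An open term is \emph{regular} if only finitely many shapes can be reached from
it in the machine, over all choices of types.
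\end{definition}

The following criterion follows Aceto's simple GSOS format~\cite{Aceto}. Call a
specification \emph{simple} if each target contains at most one operation
symbol. Variables and samples may be repeated.

\begin{lemma}\label{lm:simple}
In a simple rational specification, every term is regular.
\end{lemma}
\begin{proof}
Give variables and samples height $0$, and constants height $1$. By induction
on $t$, no term in the support of $\partial_at$ is higher than $t$. There are
finitely many shapes of bounded height.
\end{proof}

An \emph{equation scheme} is an equation whose parameters are positive rational
functions, with rational coefficients, of some metavariables. It is valid if it
is valid for all positive values of the metavariables. An example is
$(a,r).X+(a,s).X=(a,r+s).X$. An equation with rational parameters is a scheme
without metavariables.

\begin{theorem}\label{th:decide}
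Given a rational specification and an equation scheme between regular terms, it
is decidable whether the scheme is valid.
\end{theorem}
\begin{proof}
Compute the shapes reachable from the two sides, for all choices of kinds. This
terminates by regularity. Let $\Pi$ be the set of shapes of pairs whose two
components have reachable shapes. It is finite, since there are finitely many
ways to identify the variables of two terms.

For $\pi\in\Pi$, let $E_n(\pi)\subseteq\Rp^{m_\pi}$ be the set of data for
which the pair of shape $\pi$ is related by $\approx_n$. This is well defined
because $\approx_n$ is invariant under type-preserving renamings. Thus
$E_0(\pi)=\Rp^{m_\pi}$, and the sets decrease with $n$.

\emph{The recurrence.} Let $(t,u)$ have shape $\pi$ and data $r$. If $o(t)$ and
$o(u)$ have different kinds, then $E_{n+1}(\pi)$ is empty. Otherwise,
$o(t)=o(u)$ is a finite system of equations between rational functions of $r$.

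Up to renaming, an input $\iota$ consists of a choice of kinds for the fresh
variables and a vector $r'$ of coordinates for their types. Fix an action $a$
and one of the finitely many choices of kinds. From \eqref{eq:mealy} we can
compute an expression
\[
d_a^\iota(t)-d_a^\iota(u)=\sum_{i=1}^lw_i(r)\,\delta(v_i),
\]
in which the $w_i$ are rational functions defined on $\Rp^{m_\pi}$. The shape
$\pi_{ij}\in\Pi$ of $(v_i,v_j)$ does not depend on $(r,r')$, and its data
$h_{ij}(r,r')$ is a tuple of positive rational functions. As in
\eqref{eq:partition}, we have $d_a^\iota(t)\equiv_{\approx_n}d_a^\iota(u)$ for
all inputs of the chosen kinds iff
\begin{equation}\label{eq:rec}
\forall r'>0\quad\bigvee_{\mathcal B}\ \bigwedge_{B\in\mathcal B}
\Bigl(\sum_{i\in B}w_i(r)=0\ \wedge
\bigwedge_{i,j\in B}h_{ij}(r,r')\in E_n(\pi_{ij})\Bigr),
\end{equation}
where $\mathcal B$ ranges over the partitions of $\{1,\dots,l\}$. By
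Proposition~\ref{prop:step}, $E_{n+1}(\pi)$ is defined by the equality of
outputs together with the finitely many conditions \eqref{eq:rec}.

We can therefore compute, for each $n$, first-order definitions of the sets
$E_n(\pi)$ over the ordered field of reals. By Tarski's theorem~\cite{Tarski}
we can test whether $E_{n+1}(\pi)=E_n(\pi)$ for all $\pi\in\Pi$. The recurrence
does not depend on $n$, so once the test succeeds the sets never change again.
They then describe $\approx$.

\emph{Termination.} Call a subset of $\Rp^m$ closed if it is the set of common
positive zeros of some polynomials. Closed sets are preserved by finite unions,
by arbitrary intersections, and by preimages under tuples of positive rational
functions. Suppose that all the sets $E_n(\pi)$ are closed. For each fixed
$r'$, the formula under the quantifier in \eqref{eq:rec} then defines a closed
set of $r$. The quantifier takes an intersection of such sets. So every
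$E_{n+1}(\pi)$ is closed.

A closed set is determined by the ideal of polynomials that vanish on it. By
Hilbert's basis theorem, each decreasing sequence
$E_0(\pi)\supseteq E_1(\pi)\supseteq\cdots$ therefore stabilises. As $\Pi$ is
finite, the test succeeds for some $n=N$.

\emph{The answer.} The scheme is valid iff, for every choice of kinds for its
variables, its data lie in the corresponding set $E_N(\pi)$ for all positive
values of the metavariables and of the coordinates of the types. This is again
a first-order sentence over the reals.
\end{proof}

\subsection{Applications}

To treat resource bisimilarity, we need to know that integer rates are enough
to refute an equation.

\begin{proposition}\label{prop:integers}
Consider a rational specification of rated systems that contains $0$, the
prefixes and $+$. An equation is valid iff it holds for all substitutions of
closed terms built from $0$, $+$ and prefixes of rate $1$.
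\end{proposition}
\begin{proof}
Validity implies the condition. Conversely, assume the condition, and fix an
assignment $\sigma$ and a number $n$. We show that $t[\sigma]\sim_nu[\sigma]$.
By Lemma~\ref{lm:cong} we may replace each $\sigma X$ by its unfolding to depth
$n$, which is a finite tree. Let the rates $r\in\Rp^m$ on the edges of these
trees vary, and call the resulting assignment $\sigma_r$.

The kind of each node is constant. Its total rates and transition probabilities
are positive rational functions of $r$. Consider terms over these nodes whose
parameters are positive rational functions of $r$, now with real coefficients.
The output of such a term has a fixed kind and coordinates that are rational in
$r$. Its successors form a finite list of terms of the same sort, with
probabilities that are rational in $r$. So the induction in
Lemma~\ref{lm:closed} applies, with equality of outputs as one more polynomial
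condition. It shows that $\{r\mid t[\sigma_r]\sim_nu[\sigma_r]\}$ is closed.

This set contains all vectors of positive integers, because an edge of integer
rate $q$ can be written as a sum of $q$ prefixes of rate $1$. A polynomial that
vanishes on all these vectors is zero. So the set is all of $\Rp^m$.
\end{proof}

\begin{corollary}\label{cor:apps}
Validity of equations between open terms is decidable in each of the following
settings, over a finite set of actions.
\begin{enumerate}
\item The stochastic CCS of Figure~\ref{fig:ccs}, with rational or symbolic
rates, extended by any finite set of constants that denote finite-state
processes with rational rates.
\item Recursion-free CCS with communication, restriction and relabelling,
modulo resource bisimilarity, with variables ranging over closed CCS terms.
\item Every finite simple specification of probabilistic transition systems
with rational probabilities.
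\end{enumerate}
\end{corollary}
\begin{proof}
The specifications in (1) and (3) are simple and rational, so
Lemma~\ref{lm:simple} and Theorem~\ref{th:decide} apply. For (2), give every
prefix the rate $1$. The rate of a transition in Figure~\ref{fig:ccs} is then
its number of derivations in CCS, and $\sim$ is resource bisimilarity. By
Proposition~\ref{prop:integers}, an equation holds for all closed CCS
substitutions iff it is valid, and this is decidable by (1).
\end{proof}

\subsection{Rules that compare numbers}

In a rational specification, the choice of targets depends only on kinds. If it
may also depend on the numbers themselves, variables can serve as counters.

\begin{proposition}\label{prop:undecidable}
Validity is undecidable for simple specifications with finitely many operations
whose rules may branch on tests $o_i=1$ and $o_i=o_j+1$, where
$o_i,o_j\in\Rp$ are outputs of arguments.
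\end{proposition}
\begin{proof}
We use labelled Markov chains with $O=\Rp$, and omit the single action. These
are the rated systems with one action that is always enabled. Take a
two-counter machine started with both counters at zero. For each control state
$q$, introduce an operation $q(x,y,z)$. The counters are $o(x)-1$ and $o(y)-1$,
and $z$ supplies new values. There is a constant $\mathit{stop}$ that loops on
itself. All operations output $1$, except the halting state, which outputs $2$
and moves to $\mathit{stop}$.

If $q$ increments the first counter and continues with $q'$, then $q(x,y,z)$
moves to $c_q(x,z^1,y,z)$. In turn, $c_q(x,x',y,z)$ moves to $q'(x',y,z)$ if
$o(x')=o(x)+1$, and to $\mathit{stop}$ otherwise. A decrement is treated in the
same way, with the test $o(x)=o(x')+1$. A zero test branches on $o(x)=1$. The
second counter is handled symmetrically. Finally, $\mathit{start}(x,z)$ moves
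to $q_0(x,x,z)$ if $o(x)=1$, where $q_0$ is the initial state, and to
$\mathit{stop}$ otherwise.

Every run of an instance of $\mathit{start}(X,Z)$ follows the computation of
the machine, unless it enters $\mathit{stop}$. If the machine does not halt,
all reachable states output $1$, so $\mathit{start}(X,Z)=\mathit{stop}$ is
valid. Suppose that it halts and its counters stay below $M$. Let $X$ have
output $1$, and let $Z$ have successors with outputs $1,\dots,M$. Then the
output $2$ is reached with positive probability, so the equation is not valid.
\end{proof}

\section{Conclusions, Related and Future work}

We have shown that validity of equations in probabilistic and stochastic GSOS
is bisimilarity on a machine of open terms (Theorem~\ref{th:complete}). For
rational specifications and regular terms, it is decidable
(Theorem~\ref{th:decide}).

The proof identifies one precise difference from nondeterminism, where
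Lemma~\ref{lm:generic} fails. Take a single action $a$. Let $e(x)$ move to $0$
if $x$ can move, and let $h(x)$ move to $e(x')$ whenever $x\trans{a}x'$. If $X$
can move, then every instance of $h(X)$ is bisimilar to one of $a.0$, $a.a.0$
and $a.0+a.a.0$. Yet $h(X)$ is equivalent to none of them, so no instance is
generic for these four terms. With probabilities, $h(X)$ has a continuum of
behaviours, and a generic mixture avoids any finite list.

The idea of naming the successors of a variable by fresh variables is
de Simone's~\cite{deSimone}. It was developed by Rensink~\cite{Rensink} and by
Aceto, Cimini and Ing\'olfsd\'ottir~\cite{ACI}; see also the symbolic semantics
of Baldan, Bracciali and Bruni~\cite{BBB}. From Bonchi, van Bussel, Lee and
Rot~\cite{BBLR} we take the view that the outputs of variables are the inputs
of a Mealy machine. Propositions~\ref{prop:closedterms} and~\ref{prop:upto} are
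counterparts of their results for streams. Their prefix operators store an
output for later use, a role played here by types. A stream has one successor,
so the problem of matching successors does not arise in their setting.

Complete axiomatisations are known for probabilistic calculi of prefix, choice
and recursion~\cite{SS,AEI}. They concern a fixed language without parallel
composition. The formats of~\cite{Bartels,KS} were introduced to guarantee
congruence, and we know of no earlier complete method or decision procedure for
their open equations.

Three further ingredients have precedents. Distinguishing substitutions are
common in proofs of $\omega$-completeness~\cite{AFIL}, where they are built by
hand for each calculus. The extraction of a coefficient in
Lemma~\ref{lm:indep} is polarisation, as used by Halmos~\cite{Halmos} for
symmetric unbiased estimators. Hilbert's basis theorem is a familiar way to
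prove termination of equivalence algorithms, for transducers~\cite{SMK},
polynomial automata~\cite{BDSW}, and streams and series~\cite{BG,Clemente}. It
applies here because Proposition~\ref{prop:step} replaces the quantifier over
all processes by one over finitely many real numbers.

Some cases remain open. The cooperation operator of PEPA~\cite{Hillston} takes
a minimum of rates. It is covered by Theorem~\ref{th:complete}, but by neither
Theorem~\ref{th:decide} nor Proposition~\ref{prop:undecidable}. We have not
determined the complexity of the problems in Corollary~\ref{cor:apps}. Finally,
systems that combine probabilities with nondeterminism~\cite{MP} inherit the
failure of Lemma~\ref{lm:generic}, and need a different argument.

\end{document}
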